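\documentclass[a4paper]{article}
\usepackage[a4paper,top=4cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}

\def\F{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\Q{\mathcal{Q}}

\title{Hyperfocused caps, $\F_2$-linear sets\\ and translation hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
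An affine cap with $N$ points determines at least $N-1$ directions. We prove that, over any field, a cap that is not contained in a plane attains this bound if and only if the characteristic is $2$ and the cap is a coset of an additive subgroup. D'haeseleer and Van de Voorde obtained this additive structure for $q^k$ points in $\AG(2k,q)$, $q\geq 16$ even, assuming that every line meets the set of directions in $0$, $1$, $3$ or $q-1$ points. We extend their characterisation of translation hyperovals in $\PG(2,q^k)$ to every even $q$. For caps, we replace their condition on all lines by a lower bound on the number of $(q-1)$-secants. No condition is needed for $q\leq 8$, and the bound is sharp for $q=32$ and $q\geq128$.
\end{abstract}

\section{Introduction}

Let $\AG(n,K)$ be the affine space $K^n$ over a field $K$, and let $H_\infty$ be its hyperplane at infinity. A \emph{cap} is a point set that meets every line in at most two points; a cap in a plane is an \emph{arc}. The \emph{directions determined} by an affine point set $\Q$ are the points $\langle x-y\rangle$ of $H_\infty$ with $x,y\in\Q$, $x\neq y$. The secants through a fixed point of a finite cap $\Q$ have distinct directions, so $\Q$ determines at least $|\Q|-1$ directions. We call $\Q$ \emph{hyperfocused} if equality holds.

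The name was introduced for arcs by Cherowitzo and Holder \cite{CH}. Hyperfocused arcs with at least three points exist only in characteristic $2$ \cite{BK}. Constructions and classifications of small cases can be found in \cite{CH,DHW,DK,GM}. A full classification in the plane would include that of all hyperovals, that is, $(q+2)$-arcs of $\PG(2,q)$, because the affine part of a hyperoval is hyperfocused for every choice of the line at infinity.

A hyperoval is a \emph{translation hyperoval} with axis $\ell$ if $\ell$ is a secant and the points of the hyperoval off $\ell$ form an orbit of a group of elations with axis $\ell$. Barwick and Jackson \cite{BJ} characterised the translation hyperovals of $\PG(2,q^2)$ in the Andr\'e/Bruck-Bose representation. D'haeseleer and Van de Voorde extended this to $\PG(2,q^k)$ by means of the following theorem.

\begin{result}[{\cite[Theorem 1.1]{DV}}]\label{DV}
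Let $q=2^h$, $h\geq4$ and $k\geq2$. Suppose that a set $\Q$ of $q^k$ points of $\AG(2k,q)$ determines a set $D$ of $q^k-1$ directions, and that each line meets $D$ in $0$, $1$, $3$ or $q-1$ points. Then $D$ is an $\F_2$-linear set of pseudoregulus type, and for some Desarguesian spread $\cS$ of $H_\infty$, the set $\Q$ and two points at infinity form a translation hyperoval of $\cP(\cS)\cong\PG(2,q^k)$.
\end{result}

The proof in \cite{DV} shows that $\Q$ is a hyperfocused cap, and then uses the intersection numbers of $D$ to show that $\Q$ is a coset of an $\F_2$-subspace. Our main theorem says that this last step needs no assumption on the intersection numbers, on the size of $\Q$ or on the field.

\begin{theorem}\label{main}
Let $K$ be a field and let $\Q$ be a finite cap of $\AG(n,K)$ that is not contained in a plane. Then $\Q$ determines exactly $|\Q|-1$ directions if and only if $K$ has characteristic $2$ and $\Q$ is a coset of an additive subgroup of $K^n$.
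\end{theorem}

Planes have to be excluded: a hyperoval of $\PG(2,4)$ that misses the line at infinity is a hyperfocused arc with $6$ points. For the parameters of Result \ref{DV} we obtain the following description.

\begin{theorem}\label{main2}
Let $q$ be a prime power, let $k\geq2$, and let $\Q$ be a cap of $q^k$ points of $\AG(2k,q)$ that determines a set $D$ of $q^k-1$ directions. Then $q=2^h$, the set $\Q$ is a coset of an $\F_2$-subspace, and $D$ is a scattered $\F_2$-linear set of rank $hk$. Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] For some Desarguesian spread $\cS$ of $H_\infty$, the set $\Q$ and two points at infinity form a translation hyperoval of $\cP(\cS)\cong\PG(2,q^k)$.
\item[(b)] For some Desarguesian spread $\cS$ of $H_\infty$, the set $\Q$ is an arc of $\cP(\cS)$.
\item[(c)] $D$ is of pseudoregulus type.
\item[(d)] Each line meets $D$ in $0$, $1$, $3$ or $q-1$ points.
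\item[(e)] More than $\frac{q^{k-1}-1}{q-1}+1$ lines meet $D$ in $q-1$ points.
\end{itemize}
If $q\leq8$, these statements always hold. If $h=5$ or $h\geq7$, the bound in (e) cannot be lowered, for any $k\geq2$.
\end{theorem}

It follows that Result \ref{DV} holds for every even $q$ (Corollary \ref{allq}). We also characterise translation hyperovals with axis at infinity, in Desarguesian and non-Desarguesian translation planes alike, by their number of directions alone (Corollary \ref{planes}).

Our method is algebraic. It uses the R\'edei polynomial \cite{Redei} and derivatives in characteristic $p$, as do the theorems on directions in the plane \cite{Ball,BBBSS}. Section \ref{prel} collects the background. Theorem \ref{main} is proved in Section \ref{proof}, and its consequences for hyperovals are derived in Section \ref{hyperovals}.

\section{Preliminaries}\label{prel}

\subsection{Linear sets}

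Let $q=2^h$. An $\F_2$-subspace $U$ of $\F_q^n$ defines the \emph{$\F_2$-linear set} $L_U=\{\langle z\rangle_{\F_q}\mid z\in U\setminus\{0\}\}$ of \emph{rank} $\dim_{\F_2}U$. Both $U$ and $L_U$ are called \emph{scattered} if $|L_U|=|U|-1$, or equivalently, if $U\cap\mu U=\{0\}$ for all $\mu\in\F_q\setminus\F_2$ (see \cite{BL}). This happens exactly when $U$ is a cap; such caps are known as \emph{translation caps} (see \cite[Section 4]{BGMP}).

Throughout, powers and field automorphisms act on vectors coordinatewise. For a generator $\sigma$ of $\Aut(\F_q)$, put
\[
U_\sigma=\{(z,z^\sigma)\mid z\in\F_q^k\}\subset\F_q^{2k}.
\]

\begin{definition}
A point set of $\PG(2k-1,q)$ is an $\F_2$-linear set of \emph{pseudoregulus type} if it is projectively equivalent to $L_{U_\sigma}$ for some generator $\sigma$ of $\Aut(\F_q)$.
\end{definition}

For $h\geq3$ and $k\geq 2$ this agrees with the geometric definition used in \cite{DV}, by \cite[Theorems 3.5 and 3.12]{LMPT}. We use it for $h\leq2$ as well. We need Payne's classification of translation hyperovals in the following form.

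\begin{result}[{\cite{Payne}, \cite[Theorem 8.5.4]{Hirschfeld}}]\label{payne}
Let $q=2^h$. Every scattered $\F_2$-subspace of $\F_q^2$ with $q$ elements is $\GL(2,q)$-equivalent to $\{(z,z^{2^i})\mid z\in\F_q\}$ for some $i$ with $\gcd(i,h)=1$.
\end{result}

\subsection{The Andr\'e/Bruck-Bose construction}

Let $\cS$ be a $(k-1)$-spread of the hyperplane at infinity of $\AG(2k,q)$, viewed as a set of $k$-dimensional subspaces of $\F_q^{2k}$. The vectors of $\F_q^{2k}$ and the cosets of the elements of $\cS$ are the points and lines of an affine plane. Its projective closure, with line at infinity $\ell_\infty$, is denoted by $\cP(\cS)$. The elations of $\cP(\cS)$ with axis $\ell_\infty$ are the translations of $\F_q^{2k}$. The spread is \emph{Desarguesian} if some $\F_q$-linear bijection $\F_q^{2k}\to\F_{q^k}^2$ maps its elements to the one-dimensional $\F_{q^k}$-subspaces. In that case $\cP(\cS)\cong\PG(2,q^k)$.

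\subsection{Hyperfocused caps and their R\'edei polynomials}

Let $\Q$ be a hyperfocused cap of $\AG(n,K)$ with $N\geq3$ points. We fix a representative vector for each of its $N-1$ directions, and write $D$ for the set of these vectors too. For $x\in\Q$ and $d\in D$, the line $x+Kd$ contains exactly one further point of $\Q$, say
\[
x_d=x+\lambda_{x,d}\,d,\qquad \lambda_{x,d}\in K^*.
\]
Let $T=(T_1,\dots,T_n)$ be a vector of indeterminates, and write $[x]$ for the linear form $x\cdot T$. Part (3) of the next lemma is a Segre-type argument; for planes it goes back to Bichara and Korchm\'aros \cite{BK}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] Let $S$ be a subspace of $K^n$. A coset of $S$ that meets $\Q$ meets it in a hyperfocused cap with $|D\cap S|+1$ points.
\item[(2)] $\Q$ is a coset of an additive subgroup if and only if, for each $d\in D$, the scalar $\lambda_{x,d}$ does not depend on $x$.
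\item[(3)] $K$ has characteristic $2$, and the form $F=\prod_{y\in\Q\setminus\{x\}}[x+y]$ does not depend on $x\in\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $x\in\Q$, the other points of $\Q$ in $x+S$ are the $x_d$ with $d\in D\cap S$.

(2) If the $\lambda_{x,d}$ do not depend on $x$, then $\Q$ is invariant under translation by any difference of its points, so it is a coset. Conversely, if $\Q$ is a coset, then $x'+\lambda_{x,d}d\in\Q$ for all $x'\in\Q$, so $\lambda_{x',d}=\lambda_{x,d}$.

(3) We have $\prod_{z\neq x}[z-x]=c_x\prod_{d\in D}[d]$ with $c_x\in K^*$. Let $y=x_d$. The products $\prod_{z\neq x,y}[z-x]$ and $\prod_{z\neq x,y}[z-y]$ are congruent and non-zero modulo $[d]$, while $[y-x]=-[x-y]$. Hence $c_x=-c_y$ for all $x\neq y$. As $N\geq3$, the characteristic is $2$ and all $c_x$ are equal.
\end{proof}

Note that $F$ is a product of $N-1$ pairwise non-proportional linear forms. The \emph{R\'edei polynomial} of $\Q$ is
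\[
R=\prod_{x\in\Q}(X+[x])\in K[X,T].
\]
A prime denotes differentiation with respect to $X$. We write $\deg_X$ for the degree in $X$, and $\deg$ for the total degree. Since $R'$ takes the value $F$ at each of the $N$ roots of $R$, we have
\begin{equation}\label{Rprime}
R'=F.
\end{equation}
So every $f\in K(T)[X]$ with $\deg_Xf<N$ equals $\sum_{x\in\Q} f([x])R/(F\cdot(X+[x]))$. Comparing the coefficients of $X^{N-1}$ gives $\sum_{x\in\Q}f([x])=0$ when $\deg_Xf\leq N-2$. Applying this to the polynomial $(f(X)+f([x]))/(X+[x])$, we find
\begin{equation}\label{deriv}
f'([x])=\sum_{y\in\Q\setminus\{x\}}\frac{f([x])+f([y])}{[x+y]}\qquad(x\in\Q,\ \deg_Xf<N).
\end{equation}

\section{The proof of the main theorem}\label{proof}

If a cap in characteristic $2$ is a coset of a subgroup $U$, then its directions are those of the non-zero vectors of $U$, so it is hyperfocused. For the converse we argue by contradiction. By Lemma \ref{basic}, a \emph{counterexample} is a hyperfocused cap in characteristic $2$, not contained in a plane, with $\lambda_{x,d}\neq\lambda_{x',d}$ for some $x,x',d$.

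We first move the counterexample to $\AG(3,q)$ with $q$ minimal. We then show that it has at least $6q$ points, and finally exclude this by counting lines at infinity.

\subsection{There is a counterexample in $\AG(3,q)$}

\begin{lemma}\label{minimal}
If a counterexample exists, then there is one in $\AG(3,q)$, $q=2^h\geq4$, for which the field $\F_q$ is generated by the ratios $\lambda_{x,d}/\lambda_{x',d}$.
\end{lemma}

\begin{proof}
Start with a counterexample over $K$. Consider the subring of $K$ generated by the coordinates of the vectors in $\Q$ and $D$, the scalars $\lambda_{x,d}$, the inverses of the non-zero elements $\lambda_{x,d}+\lambda_{x',d}$, and the inverses of the non-zero minors of the matrix whose rows are the differences of points of $\Q$. This is a finitely generated $\F_2$-algebra, so its quotient by a maximal ideal is a finite field. Reduction to this field preserves affine independence of points of $\Q$, the equations $x_d=x+\lambda_{x,d}d$, and the inequalities $\lambda_{x,d}\neq\lambda_{x',d}$. So there is a counterexample over a finite field $\F_q$. Choose $q$ minimal, allowing any dimension.

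Suppose that $\lambda_{x,d}\neq\lambda_{x',d}$; then $q\geq4$. The points $x,x_d,x',x'_d$ span a plane. This plane and a point of $\Q$ outside it span a $3$-space, which meets $\Q$ in a counterexample by Lemma \ref{basic}(1). So we may assume $n=3$.

Let $K_0$ be the subfield generated by the ratios, and regard $\F_q^3$ as a vector space over $K_0$. Then $\Q$ is still a cap that lies in no plane and is not a coset. Secants that are parallel over $\F_q$ are parallel over $K_0$, so $\Q$ is still hyperfocused. By minimality, $K_0=\F_q$.
\end{proof}

For the rest of this section, $\Q$ is a counterexample as in Lemma \ref{minimal}, with $N$ points, and $T=(T_1,T_2,T_3)$. For $d\in D$, let $E_d$ be the field of fractions of $\F_q[T]/([d])$. The forms $[x]$ and $[y]$, $x\neq y$, agree in $E_d$ exactly when $y=x_d$. So the forms $[x]$, $x\in\Q$, give $N/2$ distinct elements of $E_d$.

\subsection{The interpolation polynomials have parallel derivatives}

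For $t=2^j$ with $j\in\mathbb{Z}$, let $a\mapsto a^t$ denote the $j$-th power of the Frobenius automorphism of $\F_q$. Define
\[
H_t=\sum_{x\in\Q}x^t\,\frac{R}{F\cdot(X+[x])}\in\F_q(T)[X]^3.
\]
This is the unique vector of polynomials of degree less than $N$ in $X$ with $H_t([x])=x^t$ for all $x\in\Q$. The coordinates of $FH_t$ are forms of degree $N-1$ in $\F_q[X,T]$. The next proposition is the key step: the direction of the vector $H_t'$ does not depend on $X$.

\begin{proposition}\label{key}
For each $t$ there are a non-zero form $G_t\in\F_q[X,T]$ and a vector $\gamma_t\in\F_q[T]^3$ of forms of equal degree without common factor such that
\[
FH_t'=G_t\,\gamma_t^2,\qquad \deg G_t+2\deg\gamma_t=N-2.
\]
Moreover, the following hold.
\begin{itemize}
\item[(1)] For $d\in D$, the vector $\gamma_t^2$ is a non-zero multiple of $d^t$ over $E_d$. There is a non-zero form $c_{t,d}$, dividing $F/[d]$ in $\F_q[T]/([d])$, such that
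\[
G_t([x],T)\equiv\lambda_{x,d}^{t-1}\,c_{t,d}\pmod{[d]}\qquad\text{for all }x\in\Q.
\]
In particular, $G_t$ is coprime to $F$.
\item[(2)] $\deg_XG_t=0$ if and only if, for each $d\in D$, the scalar $\lambda_{x,d}^{t-1}$ does not depend on $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $x\in\Q$ and put $g=(g_1,g_2,g_3)=H_t'([x])$. By \eqref{deriv},
\begin{equation}\label{g}
g=\sum_{y\neq x}\frac{(x+y)^t}{[x+y]}=\sum_{d\in D}\lambda_{x,d}^{t-1}\,\frac{d^t}{[d]}.
\end{equation}
We claim that $\partial(g_ig_j)=0$ for all $i,j$ and each partial derivative $\partial=\partial/\partial T_l$.

Let $d\in D$, and let $\alpha$ be a linear functional on $\F_q^3$ with $\alpha(d^t)=0$. In the first sum for $\alpha(g)$, the term $y=x_d$ vanishes. The other terms have no pole along $[d]=0$, and they fall into pairs $y,y_d$. The two terms of a pair have equal numerators, and their denominators are congruent modulo $[d]$. Hence $\alpha(g)$ vanishes along $[d]=0$. For any linear functional $\beta$, the function $\beta(g)$ has at most a simple pole there. Thus $\alpha(g)\beta(g)$, and with it $\partial(\alpha(g)\beta(g))$, has no pole along $[d]=0$.

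The map $(\alpha,\beta)\mapsto\partial(\alpha(g)\beta(g))$ is bilinear and alternating, and the condition $\alpha(d^t)=0$ has codimension one. So $\partial(g_ig_j)$ has no pole along $[d]=0$. As this holds for all $d\in D$, the function $\partial(g_ig_j)$ is a polynomial. It is homogeneous of degree $-3$, so it is zero, as claimed.

It follows that the product of any two coordinates of the polynomial vector $Fg$ is a square in $\F_q[T]$. This remains true after dividing the coordinates by their greatest common divisor. Each irreducible polynomial then fails to divide some coordinate, so all coordinates are squares. Hence $Fg=G^{(x)}(\gamma^{(x)})^2$, where $G^{(x)}$ is a form and $\gamma^{(x)}$ is a vector of forms without common factor, of degree at most $(N-2)/2$. By \eqref{g},
\begin{equation}\label{modd}
G^{(x)}(\gamma^{(x)})^2\equiv\lambda_{x,d}^{t-1}\,d^t\,F/[d]\not\equiv0\pmod{[d]}.
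\end{equation}
So for $x,x'\in\Q$ the cross product $\gamma^{(x)}\times\gamma^{(x')}$ is divisible by every $[d]$, and hence by $F$. Its degree is at most $N-2$, so it is zero. We may therefore take all $\gamma^{(x)}$ equal to one vector $\gamma_t$.

Now $H_t'\times\gamma_t^2$ has degree less than $N$ in $X$ and vanishes at every $[x]$, so it is zero. Since the coordinates of $\gamma_t^2$ have no common factor, $FH_t'=G_t\gamma_t^2$ for a form $G_t$, and $G_t([x],T)=G^{(x)}$. Statement (1) follows from \eqref{modd}, and it implies the `only if' part of (2). Conversely, if the scalars $\lambda_{x,d}^{t-1}$ do not depend on $x$, then by \eqref{g} $H_t'$ takes the same value at all $[x]$, so it is constant in $X$.
\end{proof}

Second derivatives vanish in characteristic $2$, so $G_t'=0$ for all $t$. By (2), the vector $H_1'$ is constant in $X$. The following lemma is where we use that $\Q$ is not contained in a plane.

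\begin{lemma}\label{psi}
There are a form $\psi\in\F_q[X,T]$ and a vector of forms $v\in\F_q[T]^3$, all of the same degree less than $N/2$, such that
\[
\psi([x],T)=v\cdot x\quad(x\in\Q),\qquad v\cdot d\equiv0\pmod{[d]}\quad(d\in D),\qquad \psi'=0,
\]
and $e=\deg_X\psi\geq2$.
\end{lemma}

\begin{proof}
Write $\gamma_2=(a_1,a_2,a_3)$. The vectors $(a_2,a_1,0)$, $(a_3,0,a_1)$ and $(0,a_3,a_2)$ span the $2$-dimensional space orthogonal to $\gamma_2$. So one of them, say $v$, is not proportional to $T$ over $\F_q(T)$. It has degree less than $N/2$. Over $E_d$ the vector $\gamma_2$ is a non-zero multiple of $d$, so $v\cdot d\equiv0\pmod{[d]}$.

Put $\psi=v\cdot H_1$. Modulo $[d]$, the terms of $FH_1$ belonging to $x$ and $x_d$ add up to a multiple of $d$. So $F\psi$ is divisible by every $[d]$, and $\psi$ is a polynomial, homogeneous of the same degree as $v$. If $\psi=aX+b$ with $a,b\in\F_q[T]$, then $v+aT$ is orthogonal to all differences of points of $\Q$. These span $\F_q^3$, so $v=aT$, a contradiction. Hence $e\geq2$.

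Finally, $c=\psi'=v\cdot H_1'$ lies in $\F_q[T]$. Replacing $v$ by $v+cT$ and $\psi$ by $\psi+cX$ gives $\psi'=0$ and preserves the other properties.
\end{proof}

\subsection{The cap $\Q$ has at least $6q$ points}

Let $v$, $\psi$ and $e$ be as in Lemma \ref{psi}, and put $\nu_t=\deg_XG_t$. The derivation $\partial_v=\sum v_i\,\partial/\partial T_i$ of $\F_q(T)$ satisfies $\partial_v[x]=\psi([x],T)$ for $x\in\Q$. Since $[d]$ divides $\partial_v[d]$, it also induces a derivation of each $E_d$. We let $\partial_v$ act on polynomials in $X$ coefficientwise. By the chain rule, for a polynomial $f$ over $\F_q(T)$ or over $E_d$,
\begin{equation}\label{chain}
f([x])\in\F_q\quad\Longrightarrow\quad(\partial_vf+\psi f')([x])=0\qquad(x\in\Q).
\end{equation}

\begin{lemma}\label{gap}
If $\deg G_t<N/2$, $\nu_t>0$ and $2e+\nu_t\leq N$, then $\nu_t\geq2e$.
\end{lemma}

\begin{proof}
The leading coefficients of $\psi$ and $G_t$, as polynomials in $X$, have a product of degree less than $N-1$. So we can choose $d\in D$ such that $[d]$ divides neither of them. We work over $E_d$.

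The polynomial $\varphi=G_t/c_{t,d}\in E_d[X]$ has degree $\nu_t<N/2$ and satisfies $\varphi'=0$. By Proposition \ref{key}(1), it takes values in $\F_q$ at the $N/2$ elements $[x]$. Over the algebraic closure of $E_d$, write $\varphi=\varphi_0^r$, where $r\geq2$ is a power of $2$ and $\varphi_0'\neq0$. Then $\varphi_0$ also takes values in $\F_q$ at these elements, so $\varphi_0\in E_d[X]$ by interpolation.

By \eqref{chain}, the polynomial $\partial_v\varphi_0+\psi\varphi_0'$ has $N/2$ roots. Its degree is at most $e+\nu_t/2-1<N/2$, so it is zero. Therefore $e\leq\deg_X(\psi\varphi_0')\leq\deg_X\varphi_0\leq\nu_t/2$.
\end{proof}

\begin{lemma}\label{sixe}
We have $N\geq6e$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{gap} with $t=1/2$. Since $\Q$ is a counterexample, $\nu_{1/2}>0$ by Proposition \ref{key}(2).

The form $T\cdot\gamma_{1/2}^4$ is non-zero, because its partial derivatives are the coordinates of $\gamma_{1/2}^4$. By Proposition \ref{key}(1), it is divisible by every $[d]$. So $4\deg\gamma_{1/2}+1\geq N-1$, which gives $\deg G_{1/2}\leq(N-2)/2$.

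As $H_1'$ is constant in $X$, the vector $H_1+(R/F)H_1'$ has derivative zero by \eqref{Rprime}. It has degree at most $N$ in $X$ and takes the value $x$ at $[x]$. Its square root, over the algebraic closure of $\F_q(T)$, has degree at most $N/2$ and takes the value $x^{1/2}$ at $[x]$, so it equals $H_{1/2}$. Thus $\partial_vH_{1/2}+\psi H_{1/2}'$ has degree less than $N$ in $X$, and it is zero by \eqref{chain}. Comparing degrees gives
\[
e+\nu_{1/2}\leq N/2.
\]
Lemma \ref{gap} now yields $\nu_{1/2}\geq2e$, and so $3e\leq N/2$.
\end{proof}

\begin{proposition}\label{sixq}
We have $N\geq6q$.
\end{proposition}

\begin{proof}
Let $r$ be the largest power of $2$ such that $\psi$ is a polynomial in $X^r$, say $\psi=\sum_i b_i(T)X^{ri}$. Then $2\leq r\leq e$. Over the algebraic closure of $\F_q(T)$, the polynomial $\psi^{1/r}=\sum_i b_i^{1/r}X^i$ takes the value $v^{1/r}\cdot x^{1/r}$ at $[x]$, so it equals $v^{1/r}\cdot H_{1/r}$. Differentiating and raising to the power $r$, we obtain
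\[
F^r\sum_{i\text{ odd}}b_iX^{r(i-1)}=G_{1/r}^r\;\bigl(v\cdot\gamma_{1/r}^{2r}\bigr).
\]
The sum on the left is non-zero by the choice of $r$. It has total degree less than $N/2$ and degree less than $e$ in $X$. It is divisible by $G_{1/r}$, which is coprime to $F$. So $\deg G_{1/r}<N/2$ and $\nu_{1/r}<e$, and $2e+\nu_{1/r}\leq N$ by Lemma \ref{sixe}. Lemma \ref{gap} forces $\nu_{1/r}=0$.

By Proposition \ref{key}(2), every ratio $\lambda_{x,d}/\lambda_{x',d}$ is fixed by the automorphism $a\mapsto a^r$. These ratios generate $\F_q$, so $q\leq r\leq e\leq N/6$.
\end{proof}

\subsection{The intersection numbers of $D$ with lines}

Put $u=N/q$, a rational number with $u\geq6$. We represent each of the $q^2+q+1$ lines of $H_\infty$ by a non-zero vector $\ell\in\F_q^3$, and write $d\in\ell$ if $d\cdot\ell=0$. Define
\[
s_\ell=1+|\{d\in D\mid d\in\ell\}|,\qquad B_\ell=\{x\cdot\ell\mid x\in\Q\},\qquad P_\ell=\prod_{b\in B_\ell}(X+b).
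\]
By Lemma \ref{basic}(1), each value in $B_\ell$ is taken by exactly $s_\ell$ points of $\Q$. Hence
\[
R(X,\ell)=P_\ell^{s_\ell},\qquad m_\ell:=|B_\ell|=N/s_\ell\leq q,\qquad w_\ell:=q/m_\ell=s_\ell/u\geq1.
\]

\begin{lemma}\label{moments}
Summing over all lines of $H_\infty$, we have
\[
\sum_\ell(w_\ell-1)=\frac{q^2}{u}-1,\qquad\sum_\ell(w_\ell-1)(w_\ell-2)=(q-2)\Bigl(\frac{q}{u^2}-1\Bigr).
\]
\end{lemma}

\begin{proof}
Counting points and pairs of points of $D$ on lines gives $\sum(s_\ell-1)=(N-1)(q+1)$ and $\sum(s_\ell-1)(s_\ell-2)=(N-1)(N-2)$. Hence $\sum s_\ell=N(q+1)+q^2$ and $\sum s_\ell^2=N^2+3Nq+q^2-2q$. Now substitute $N=uq$ and $s_\ell=uw_\ell$.
\end{proof}

\begin{lemma}\label{heights}
If $s_\ell$ is not a power of $2$, then $w_\ell=1$ or $w_\ell\geq3$.
\end{lemma}

\begin{proof}
We drop the index $\ell$ from $s$, $m$, $B$ and $P$. Let $b\in B$ and $A=\{x\in\Q\mid x\cdot\ell=b\}$. This is a hyperfocused cap with $s\geq6$ points. By Lemma \ref{basic}(3), the divisor $F_A=\prod_{y\in A\setminus\{x\}}[x+y]$ of $F$ does not depend on $x\in A$. The polynomial
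\[
\prod_{y\in\Q\setminus A}(X+[y])+F/F_A\in\F_q[X,T]
\]
therefore vanishes at $X=[x]$ for all $x\in A$, so it is divisible by $\prod_{x\in A}(X+[x])$. Substituting $T=\ell$ shows that $(P/(X+b))^s$ is congruent to a constant modulo $(X+b)^s$.

Write $P/(X+b)=p_0+p_1(X+b)+\cdots$, where $p_0\neq0$, and $s=2^as_0$ with $s_0>1$ odd. The coefficient of $(X+b)^{2^a}$ in the $s$-th power is $(p_0^{s_0-1}p_1)^{2^a}$, so $p_1=0$. This says that the second Hasse derivative of $P$ vanishes at $b$. It has degree less than $m$ and vanishes on all of $B$, so it is zero. Hence only exponents congruent to $0$ or $1$ modulo $4$ occur in $P$, that is, $P=XA_1^4+A_0^4$ with $A_0,A_1\in\F_q[X]$ of degree at most $m/4$.

We finish with a standard argument for lacunary polynomials \cite{Redei}. Every $b\in B$ is a root of $X^{q/4}A_1+A_0$. If this polynomial is non-zero, then $m\leq q/4+m/4$, so $m\leq q/3$. If it is zero, then $P=A_1^4(X^q+X)$, so $m=q$.
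\end{proof}

\subsection{The counterexample does not exist}

\begin{proposition}
The number $N$ is not a power of $2$.
\end{proposition}

\begin{proof}
Suppose that it is. Then $u$ and all $w_\ell$ are powers of $2$, so $(w_\ell-1)(w_\ell-2)\geq0$ for all $\ell$. Lemma \ref{moments} gives $u^2\leq q$.

On the other hand, $T^N\cdot H_u=X^N+R$, since both sides have degree less than $N$ in $X$ and take the value $[x]^N$ at $[x]$. Differentiating gives $G_u\,(T^N\cdot\gamma_u^2)=F^2$, so $\nu_u=0$. By Proposition \ref{key}(2), all ratios $\lambda_{x,d}/\lambda_{x',d}$ are fixed by $a\mapsto a^u$. Hence $q\leq u<u^2$, a contradiction.
\end{proof}

Let $t$ be the power of $2$ with $u<t<2u$, and put $\kappa=tq-N$, so that $0<\kappa<N$. Let $Z$ be the quotient when $X^{tq}$ is divided by $R$ as a polynomial in $X$. It is a form of degree $\kappa$ in $\F_q[X,T]$, monic of degree $\kappa$ in $X$. For each line $\ell$, let $\kappa_\ell$ be the largest integer such that $P_\ell^{\kappa_\ell}$ divides $Z(X,\ell)$.

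\begin{lemma}\label{pencil}
For every $d\in D$ we have $\sum_{\ell\ni d}\kappa_\ell\geq\kappa$.
\end{lemma}

\begin{proof}
The remainder $X^{tq}+ZR$ takes the value $[x]^{tq}=T^{tq}\cdot x^t$ at $[x]$, so it equals $T^{tq}\cdot H_t$. Its derivative $Z'R+ZF$ has degree less than $N$ in $X$. So $Z'=0$ and
\[
ZF^2=G_t\,(T^{tq}\cdot\gamma_t^2).
\]
Since $G_t$ is coprime to $F$, it divides $Z$, and the quotient does not involve $X$. As $Z$ is monic, $G_t$ is a constant multiple of $Z$.

Now restrict $T$ to the $2$-dimensional space $d^\perp$, whose projective points are the $q+1$ lines $\ell\ni d$. The restriction of $F/[d]$ is a product of linear factors, with a zero of order $s_\ell-2$ at each such $\ell$. By Proposition \ref{key}(1), the binary forms $Z([x],T)$, $x\in\Q$, are non-zero constant multiples of $c_{t,d}$, which divides this product. If $\mu_\ell$ is the order of $c_{t,d}$ at $\ell$, then
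\[
\sum_{\ell\ni d}\mu_\ell=\kappa,\qquad\mu_\ell\leq s_\ell-2.
\]
It remains to show that $\mu_\ell\leq\kappa_\ell$. On $d^\perp$ the factors of $R$ coincide in pairs, so $R=R_0^2$. Hence $Z=Z_0^2$ there, where $Z_0$ is the quotient of $X^{tq/2}$ by $R_0$. Extend $\ell$ to a basis $\ell,\ell_1$ of $d^\perp$, take $b\in B_\ell$, and put
\[
f(Y,\varepsilon)=Z_0(b+Y,\ \ell+\varepsilon\ell_1)\in\F_q[Y,\varepsilon].
\]
The points $x\in\Q$ with $x\cdot\ell=b$ give $s_\ell/2$ distinct values $a=x\cdot\ell_1$. For each of them, $f(a\varepsilon,\varepsilon)$ is divisible by $\varepsilon^{\mu_\ell/2}$. If the lowest non-zero homogeneous part of $f$ had degree less than $\mu_\ell/2$, it would vanish at all $s_\ell/2$ points $(a,1)$. This is impossible, as $\mu_\ell<s_\ell$. So $Y^{\mu_\ell/2}$ divides $f(Y,0)$, and $(X+b)^{\mu_\ell}$ divides $Z(X,\ell)$. This holds for all $b\in B_\ell$.
\end{proof}

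\begin{proof}[Proof of Theorem \ref{main}]
Put $z_\ell=(s_\ell-1)(q\kappa_\ell/\kappa-1)$. By Lemma \ref{pencil},
\begin{equation}\label{lower}
\sum_\ell z_\ell=\sum_{d\in D}\sum_{\ell\ni d}\Bigl(\frac{q\kappa_\ell}{\kappa}-1\Bigr)\geq(N-1)\bigl(q-(q+1)\bigr)=-(N-1).
\end{equation}
We claim that $z_\ell\leq u\,\Phi(w_\ell)$ for every line $\ell$, where
\[
\Phi(w)=\tfrac{18}{5}(w-1)(w-2)-\tfrac35(w-1)=\tfrac35(w-1)(6w-13).
\]
\begin{itemize}
\item Suppose that $w_\ell=1$ or $w_\ell\geq3$. Comparing degrees gives $\kappa_\ell m_\ell\leq\kappa$, that is, $q\kappa_\ell/\kappa\leq w_\ell$. Hence $z_\ell\leq uw_\ell(w_\ell-1)\leq u\,\Phi(w_\ell)$.
\item Otherwise $s_\ell$ is a power of $2$ by Lemma \ref{heights}, and it divides $tq$ because $s_\ell\leq N<tq$. Then $Z(X,\ell)$ is the $s_\ell$-th power of the quotient of $X^{tq/s_\ell}$ by $P_\ell$. This quotient has degree $\kappa/s_\ell<m_\ell$, so it does not vanish on all of $B_\ell$. Thus $\kappa_\ell=0$ and $z_\ell=1-uw_\ell\leq u(\tfrac16-w_\ell)$. The claim follows, since for all real $w$
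\[
30\bigl(\Phi(w)+w-\tfrac16\bigr)=108w^2-312w+229=108\bigl(w-\tfrac{13}{9}\bigr)^2+\tfrac{11}{3}>0.
\]
\end{itemize}
Using Lemma \ref{moments}, $u\geq6$ and $q\geq4$, we conclude that
\[
\sum_\ell z_\ell\leq\tfrac{18}{5}(q-2)\Bigl(\frac qu-u\Bigr)-\tfrac35(q^2-u)<-\tfrac35u(6q-13)\leq-uq=-N.
\]
This contradicts \eqref{lower}, so there is no counterexample.
\end{proof}

\section{The generalisation of a characterisation of D'haeseleer and Van de Voorde}\label{hyperovals}

Let $\Q$ and $D$ be as in Theorem \ref{main2}. An arc of $\AG(2,q)$ has at most $q+2$ points. So $\Q$ is not contained in a plane, unless $q=k=2$ and $\Q$ is a full affine plane. By Theorem \ref{main}, in all cases $q=2^h$ and $\Q$ is a coset of a scattered $\F_2$-subspace $U$ of $V=\F_q^{2k}$, with $|U|=q^k$ and $D=L_U$. We call $U$ \emph{standard} if it is $\GL(2k,q)$-equivalent to some $U_\sigma$, and we write $\theta_a=(q^a-1)/(q-1)$.

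If $q\geq4$, fix $\omega\in\F_q\setminus\F_2$. Then $U\cap\omega U=\{0\}$, so $V=U\oplus\omega U$, and $|U\cap S|^2\leq|S|$ for every $\F_q$-subspace $S$.

\begin{lemma}\label{manysecants}
Let $q\geq8$. If each line meets $D$ in $0$, $1$, $3$ or $q-1$ points, then $D$ has at least $\theta_k$ $(q-1)$-secants.
\end{lemma}

\begin{proof}
Take $z\in U\setminus\{0\}$ and $\mu\in\F_q\setminus(\F_2+\F_2\omega)$, and write $\mu z=z_1+\omega z_2$ with $z_1,z_2\in U$. Let $W$ be the $\F_2$-span of $z,z_1,z_2$. If $\dim_{\F_2}W\leq2$, then an $\F_2$-basis of $W$ containing $z$ is independent over $\F_q$, since $U$ is scattered. Comparing the coefficients of $z$ then gives $\mu\in\F_2+\F_2\omega$, which is false. So $L_W$ consists of $7$ collinear points of $D$. Hence every point of $D$ lies on a $(q-1)$-secant.
\end{proof}

\begin{proposition}\label{threshold}
Let $q\geq8$. If $D$ has more than $\theta_{k-1}+1$ $(q-1)$-secants, then $U$ is standard.
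\end{proposition}

\begin{proof}
Call an $\F_q$-subspace $S$ \emph{full} if $|U\cap S|^2=|S|$. Sums and intersections of full subspaces are full, because
\[
|U\cap(S+S')|\,|U\cap S\cap S'|\geq|U\cap S|\,|U\cap S'|\quad\text{and}\quad|S+S'|\,|S\cap S'|=|S|\,|S'|.
\]
The $(q-1)$-secants are the full subspaces of dimension $2$, and no subspace of dimension $1$ is full, as $q>4$. So a $(q-1)$-secant lies in every full subspace that it meets. In particular, the $(q-1)$-secants are pairwise disjoint, and their span is a direct sum $S_1\oplus\dots\oplus S_j$ of $(q-1)$-secants, with $j\leq k$. By counting, $U$ meets this span in $\bigoplus_i(U\cap S_i)$.

Call two $(q-1)$-secants $S,S'$ \emph{equivalent} if an $\F_q$-linear bijection $S\to S'$ maps $U\cap S$ onto $U\cap S'$. For any $(q-1)$-secant $S$, the projection $S\to S_i$ maps $U\cap S$ into $U\cap S_i$, and its kernel is full. So this projection is zero or an equivalence. Hence $S$ lies in the sum of those $S_i$ that are equivalent to it.

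An equivalence class of $a$ of the $S_i$ spans a subspace with $q^a-1$ points of $D$, which contains at most $\theta_a$ $(q-1)$-secants. For $a,b\geq1$ we have $\theta_a+\theta_b\leq\theta_{a+b-1}+1\leq\theta_{a+b}$. So there are at most $\theta_{k-1}+1$ $(q-1)$-secants in total, unless $j=k$ and all $S_i$ are equivalent. In that case $U$ is the direct sum of $k$ copies of $U\cap S_1$, and Result \ref{payne} shows that $U$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion was proved at the start of this section.

We show that (a) and (b) are both equivalent to $U$ being standard. Let $\gcd(i,hk)=1$, and let $\sigma$ be the automorphism $a\mapsto a^{2^i}$ of $\F_q$. The map $z\mapsto z^{2^i}$ is a $\sigma$-semilinear bijection of $\F_{q^k}$. So, with respect to suitable $\F_q$-bases of the two factors, the subspace $\{(z,z^{2^i})\mid z\in\F_{q^k}\}$ of $\F_{q^k}^2$ is $U_\sigma$. Every generator $\sigma$ arises in this way, since every unit modulo $h$ lifts to a unit modulo $hk$. This subspace is the affine part of a translation hyperoval, so (a) holds if $U$ is standard. Clearly (a) implies (b). If (b) holds, then $U$ is scattered in $\F_{q^k}^2$, and it is standard by Result \ref{payne} applied to $\F_{q^k}$.

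If $U$ is standard, then (c) holds. Assume (c), so that we may take $D=L_{U_\sigma}$. If $z_1,z_2\in\F_q^k$ are independent, then $a(z_1,z_1^\sigma)+b(z_2,z_2^\sigma)$ lies in $U_\sigma$ only for $a,b\in\F_2$. So the corresponding line is a $3$-secant. Any other line joining two points of $D$ is one of the $\theta_k$ lines $\langle(z,0),(0,z^\sigma)\rangle$, and these meet $D$ in $q-1$ points. Thus (c) implies (d) and (e).

For $q\geq8$, Lemma \ref{manysecants} shows that (d) implies (e), and Proposition \ref{threshold} shows that (e) implies that $U$ is standard. This proves the equivalence for $q\geq8$.

For $q=8$, a line meets $D$ in $2^j-1\leq7$ points, so (d) holds. (That such a linear set has a pseudoregulus is also shown in \cite{LV}.) For $q=4$, an $\F_2$-basis of $U$ or of $U_\sigma$ is an $\F_4$-basis of $V$, so $U$ is standard. For $q=2$, every $k$-dimensional subspace is standard. So (a)--(e) all hold for $q\leq8$.

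Finally, let $h=5$ or $h\geq7$. Then $\Aut(\F_q)$ has generators $\sigma,\tau$ with $\tau\neq\sigma^{\pm1}$. Take
\[
\Q=U=\{(z,z^\sigma)\mid z\in\F_q^{k-1}\}\oplus\{(z,z^\tau)\mid z\in\F_q\}.
\]
This subspace is scattered, so it is a cap with $q^k$ points and $q^k-1$ directions. An identity $(a_1z+a_2z^\sigma)^\tau=a_3z+a_4z^\sigma$ on $\F_q$ forces $a_1=a_2=0$, because the distinct automorphisms $1,\sigma,\tau,\sigma\tau$ are linearly independent. So the $(q-1)$-secant spanned by the second summand is not equivalent to those in the span of the first. By the proof of Proposition \ref{threshold}, $D$ has exactly $\theta_{k-1}+1$ $(q-1)$-secants. Hence (e) fails, and so do (a)--(d).
\end{proof}

\begin{corollary}\label{allq}
Result \ref{DV} holds for every $h\geq1$.
\end{corollary}

\begin{proof}
By Theorem \ref{main2}, it suffices to show that $\Q$ is a cap. For this we follow \cite[Lemma 3.2]{DV}. Suppose that a line $l$ contains $j\geq3$ points of $\Q$, so that $q\geq4$. Consider a plane spanned by $l$ and another point of $\Q$. Its line at infinity contains at least $j+1\geq4$ points of $D$, and hence exactly $q-1$. Some direction of the plane is therefore not determined, so the plane contains at most $q$ points of $\Q$. Thus $j<q$, and there are at least $(q^k-j)/(q-j)\geq(q^k-3)/(q-3)$ such planes. This gives $|D|\geq1+(q-2)(q^k-3)/(q-3)>q^k-1$, a contradiction.
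\end{proof}

\begin{corollary}\label{planes}
Let $k\geq2$, let $\cS$ be any $(k-1)$-spread of $\PG(2k-1,q)$, and let $\mathcal H$ be a hyperoval of $\cP(\cS)$ with two points on $\ell_\infty$. Then $\mathcal H$ is a translation hyperoval with axis $\ell_\infty$ if and only if its affine points determine exactly $q^k-1$ directions in $\AG(2k,q)$.
\end{corollary}

\begin{proof}
Every line of $\AG(2k,q)$ lies in a line of $\cP(\cS)$, so the $q^k$ affine points of $\mathcal H$ form a cap. By Theorem \ref{main2}, this cap is hyperfocused only if it is a coset of an additive subgroup, that is, an orbit of a group of elations with axis $\ell_\infty$. The converse is immediate.
\end{proof}

\begin{remark}
For $h=4$ and $h=6$, the only generators of $\Aut(\F_q)$ are the Frobenius automorphism and its inverse, so the example in the proof of Theorem \ref{main2} is not available. We do not know whether the bound in (e) is sharp for these two values of $h$.
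\end{remark}

\end{document}
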